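\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{concludingremark}{Concluding remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Morita equivalence of generalized Weyl algebras]{An elementary approach to Morita equivalence of generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

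\begin{abstract}
We give a short proof of Tikaradze's theorem on the domains Morita
equivalent to a generic classical generalized Weyl algebra, which answers
a question of Hodges. The only tools are differential operators in one
variable and a Newton polygon argument. The accompanying assertion that
the Picard group equals the automorphism group fails for some generic
parameters, as Chen, Eshmatov, Eshmatov and Futorny have found. Our
argument also gives its corrected form, the exact index.
\end{abstract}

\maketitle

\section{Introduction}

All algebras, automorphisms, bimodules and Morita equivalences in this
note are over $\C$. For a nonconstant $v\in\C[h]$, the classical
generalized Weyl algebra $A(v)$ of Bavula \cite{B} and Hodges \cite{H2}
has generators $x,y,h$ and relations\footnote{In \cite{T1} the last
relation is printed with $v(h-1)$. Computing $xyx$ in two ways shows that
the other relations call for $v(h+1)$.}
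\[
[h,x]=x,\quad [h,y]=-y,\quad xy=v(h),\quad yx=v(h+1).
\]
These algebras were classified up to isomorphism by Bavula and Jordan
\cite{BJ}.

The polynomial $v=\prod_{i=1}^n(h-t_i)$ is called generic if
$t_i-t_j\notin\Z$ for $i\neq j$. For $d\in\Z^n$ put
\[
v_d=\prod_{i=1}^n(h-t_i+d_i).
\]
Hodges showed that $A(v_d)$ is Morita equivalent to $A(v)$ for generic
$v$ \cite{H2}. He asked about the converse, which he had settled for
$n=2$ in \cite{H1}.

\begin{question}[Hodges]
Suppose that $v$ is generic and $A(v')$ is Morita equivalent to $A(v)$.
Must $A(v')$ be isomorphic to some $A(v_d)$?
\end{question}

Tikaradze \cite{T1} answered this positively, in a stronger form
involving the Picard group $\Pic(B)$ of invertible $B$-bimodules. Our aim
is to give an elementary proof of his result. Twisting the regular
bimodule defines a homomorphism $\Aut(B)\to\Pic(B)$, which is injective
for all the domains considered below. For $Z\subset\C$, let $\Gamma(Z)$
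be the group of maps $z\mapsto\pm z+c$, $c\in\C$, that carry $Z$ onto
itself. We identify $\Z$ with the group of integer translations.

\begin{theorem}\label{main}
Let $v=\prod_{i=1}^n(h-t_i)$ be generic, and let $T=\{t_1,\dots,t_n\}$.
\begin{enumerate}
\item[(a)] Let $B$ be a domain Morita equivalent to $A(v)$. Then either
$\Pic(B)/\Aut(B)$ is uncountable and $B$ is not isomorphic to any
$A(v')$, or $B\cong A(v_d)$ for some $d\in\Z^n$.
\item[(b)] We have
\[
[\Pic(A(v)):\Aut(A(v))]=[\Gamma(T+\Z):\Z\,\Gamma(T)],
\]
and this number divides $2n$. Thus $\Pic(A(v))=\Aut(A(v))$ if and only if
$\Gamma(T+\Z)=\Z\,\Gamma(T)$. This holds, in particular, if
$t_i+t_j-t_k-t_l\notin\Z$ whenever $\{i,j\}\cap\{k,l\}=\emptyset$ (the
cases $i=j$ and $k=l$ included).
\end{enumerate}
\end{theorem}

Part (a) is the dichotomy of \cite[Theorem 1.1]{T1}. That theorem also
asserts that $\Pic(A(v))=\Aut(A(v))$ for every generic $v$. \emph{This
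assertion is false as stated}, and part (b) is its sharp replacement. The
failure and the correction are due to Chen, Eshmatov, Eshmatov and
Futorny \cite[Corollary 1.3]{CEEF2}, who express the index through an
affine Weyl group.

Here is a counterexample that can be checked directly. Split the Weyl
algebra $\C\langle z,\partial\rangle=W_0\oplus W_1$ into its even and odd
parts. The elements $x=z^2$, $y=\partial^2/4$, $h=z\partial/2$ identify
$W_0$ with $A(v)$ for the generic polynomial $v=h(h-\frac12)$. Since
$\partial z-z\partial=1$, we have $W_1W_1=W_0$, so the bimodule $W_1$ is
invertible. It does not come from an automorphism, because it is not
cyclic as a right module. Indeed, a generator would be an odd left
divisor of both $z$ and $\partial$, hence proportional to both.

For $n=1$ the theorem goes back to Stafford \cite{S}, and the case $n=2$
was studied in \cite{CEEF1}. The proofs for general $n$ in \cite{T1} and
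\cite{CEEF2} rest on the equivariant classification of ideals by quiver
varieties \cite{E,BCE}, on the transitivity theorem of \cite{CEET}, on
reflection functors, and on the theorems of \cite{BJ}. Reduction modulo
large primes also enters \cite{T1}, and it is the method of the later
work \cite{T2} on Hodges' question. None of these is used here. We assume
only basic Morita theory and the division algorithm for differential
operators.

Our proof turns on one observation: a suitably normalized ideal is one of
the bimodules realizing Hodges' equivalences exactly when it is stable
under left multiplication by $x$ (Proposition \ref{criterion}). An ideal
without this property is moved by every $\exp(c\ad x)$, $c\neq0$, which
produces uncountably many cosets. An ideal whose endomorphism ring is a
generalized Weyl algebra has the property, because an ad-nilpotent
endomorphism can be moved into $\C[x]$ (Proposition \ref{straighten}).

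The techniques are classical. The normalization of ideals comes from
\cite{S}. Their description as spaces of operators, with the dual basis
argument in Proposition \ref{criterion}, follows Cannings and Holland
\cite{CH}. Section \ref{nil} adapts the leading term method of Dixmier
\cite{D} and Rentschler \cite{R}. Methods of this kind were applied to
$A(v)$ itself in \cite{BJ}, and to rings Morita equivalent to the Weyl
algebra in \cite{S,LM,BW}.

\section{Ideals and differential operators}

Let $E=\C(x)[h]$, where $h=x\frac{d}{dx}$, be the algebra of differential
operators with rational coefficients, and let $Q$ be its quotient
division ring. All one-sided ideals of $E$ are principal, and its units
are the nonzero rational functions. The centralizer of $x$ in $E$ is
$\C(x)$, and $\ad f$ lowers the order for every $f\in\C(x)$.

Let $v$ be any polynomial of degree $n\geq1$. The operators $x$, $h$ and
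$y=x^{-1}v(h)$ satisfy the relations of $A(v)$, and
\begin{equation}\label{yk}
y^k=x^{-k}v(h)v(h-1)\cdots v(h-k+1).
\end{equation}
The monomials $x^ih^j$ and $y^{i+1}h^j$, $i,j\geq 0$, span $A(v)$ and are
linearly independent in $E$. So we may regard $A(v)$ as a subalgebra of
$E$, and then $A(v)\cap\C(x)=\C[x]$. Any finite subset of $E$ is carried
into $A(v)$ by multiplying on the left, or on the right, by a suitable
nonzero polynomial in $x$. In particular, $Q$ is the quotient division
ring of $A(v)$.

The generators
\[
x^*=y,\qquad y^*=(-1)^nx,\qquad h^*=-1-h
\]
identify $A(v)$ with $A(v^*)$, where $v^*(h)=(-1)^nv(-h)$. We call this
change of generators the \emph{flip}. An element $X$ of an algebra is
\emph{ad-nilpotent} if $\ad X$ is locally nilpotent on that algebra. By
the above, $x$ is ad-nilpotent in $A(v)$ and has centralizer $\C[x]$. By
the flip, the corresponding statements hold for $y$.

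From now on $v$ is generic and $A=A(v)$. By an \emph{ideal} we mean a
right $A$-submodule $P\subset Q$ which is a finitely generated projective
generator. Homomorphisms between ideals are left multiplications by
elements of $Q$. Thus
\[
\End(P)=\{q\in Q: qP\subset P\},\qquad
P^\vee:=\Hom_A(P,A)=\{q\in Q:qP\subset A\},
\]
and $1\in PP^\vee$ by the dual basis lemma. We say that $P$ is
\emph{normalized} if $P\subset E$ and $P\cap\C(x)=\C[x]$.

\begin{lemma}\label{normal}
Every ideal is isomorphic to a unique normalized one. If $P$ is
normalized, then $P^\vee\subset A$, and there is a monic $g\in\C[x]$ with
\[
gP\subset A,\qquad Ag\subset\End(P)\subset P.
\]
\end{lemma}

\begin{proof}
The right $E$-module $PE\subset Q$ is finitely generated, hence of the
form $qE$. Replacing $P$ by $q^{-1}P$, we may assume that $PE=E$.
Clearing denominators on the right in an expression $1=\sum p_ie_i$ shows
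that $P$ contains a nonzero polynomial in $x$. Clearing denominators of
generators of $P$ on the left gives $gP\subset A$ for a monic
$g\in\C[x]$. So $P\cap\C(x)$ is a nonzero $\C[x]$-submodule of
$g^{-1}\C[x]$, and dividing $P$ on the left by its generator makes $P$
normalized.

If $P$ and $qP$ are both normalized, then $qE=E$, so $q\in\C(x)$. Then
$q\C[x]=\C[x]$, so $q$ is a scalar. Finally, for normalized $P$ choose
$g$ as before. The stated inclusions follow from $1\in P$.
\end{proof}

Next we construct the ideals that realize Hodges' equivalences. Consider
the left $E$-module $\bigoplus_{i=1}^n x^{t_i}\C(x)$. For subspaces
$V,V'$ put $\D(V,V')=\{e\in E:eV\subset V'\}$, and for $d\in\Z^n$ put
\[
V_d=\bigoplus_{i=1}^n x^{t_i-d_i}\C[x],\qquad P_d=\D(V_0,V_d).
\]
We will use the following fact twice.
\begin{equation}\label{laurent}
\text{If $e\in E$ preserves $x^a\C[x]$ for some $a\in\C$, then }
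e\in\C[x^{\pm1}][h].
\end{equation}
Indeed, $x^{-a}ex^a$ preserves $\C[x]$. Write it as $\sum f_j(d/dx)^j$
and apply it to $1,x,x^2,\dots$ in turn to see that all $f_j$ are
polynomials.

\begin{lemma}\label{standard}
We have $\D(V_d,V_d)=A(v_d)$, and $P_d$ is an ideal with
$\End(P_d)=A(v_d)$. Moreover, $P_d\cong P_{d'}$ if and only if
$d-d'\in\Z(1,\dots,1)$.
\end{lemma}

\begin{proof}
For the first claim we may take $d=0$. The operators $x,h,y$ preserve
$V_0$. Conversely, an operator preserving $V_0$ has the form
$\sum_k x^kp_k(h)$ by \eqref{laurent}. Applying it to $x^{t_i+j}$ shows
that $p_{-k}(t_i+j)=0$ for $0\leq j<k$. As $v$ is generic, these $nk$
points are distinct, so $x^{-k}p_{-k}(h)\in y^k\C[h]$ by \eqref{yk}.

For the second claim, by Morita theory it suffices to show that
\[
1\in\D(V',V)\D(V,V')\quad\text{and}\quad 1\in\D(V,V')\D(V',V)
\]
for any two spaces $V,V'$ of the form $V_d$. This relation between $V$
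and $V'$ is symmetric and transitive. So, after renaming the roots, we
may assume that $V=V_0$ and that $V'$ is obtained from it by raising one
exponent $t_i$ to $t_i+1$. Put $w=v/(h-t_i)$. Then
\[
h-t_i,\ x\in\D(V,V'),\qquad 1,\ x^{-1}w(h)\in\D(V',V).
\]
The first product therefore contains $h-t_i$ and $w(h+1)$, and the second
contains $h-t_i$ and $w(h)$. Both pairs are coprime in $\C[h]$, as
required.

It follows also that $P_dV_0=V_d$, so $P_d$ determines $d$. Now
$x^kP_d=P_{d-(k,\dots,k)}$, and $P_d$ is normalized when $\min_i d_i=0$.
The last claim follows from the uniqueness in Lemma \ref{normal}.
\end{proof}

An ideal isomorphic to some $P_d$ will be called \emph{standard}.

For $r\in x\C[x]$, let $\theta_r$ be the automorphism of $E$, and hence
of $Q$, that fixes $\C(x)$ and sends $h$ to $h+r$. On $E$ it equals
$\exp(-\ad f)$, where $f\in\C[x]$ satisfies $xf'=r$. Hence $\theta_r$
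preserves $A$ and every $P_d$. It takes normalized ideals to normalized
ideals, and $\End(\theta_r(P))=\theta_r(\End(P))$.

\begin{prop}\label{criterion}
For a normalized ideal $P$ the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is standard;
\item[(ii)] $xP\subset P$;
\item[(iii)] $\theta_{cx}(P)\cong P$ for some $c\in\C^*$;
\item[(iv)] some $X\in\End(P)$ of order zero has centralizer $\C[X]$ in
$\End(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, then $P=P_d$ for some $d$ with $\min_i d_i=0$. So (iii)
holds, and (iv) holds with $X=x$.

Assume (iii). Both ideals are normalized, so $\theta_{cx}(P)=P$. Then $P$
is stable under $\log\theta_{cx}=-c\ad x$, since the logarithmic series
terminates on each element of $E$. As $Px\subset P$, we get (ii).

Assume (iv). By Lemma \ref{normal}, $X\in P\cap\C(x)=\C[x]$ and
$g\C[x]\subset\End(P)$. Hence $g\C[x]\subset\C[X]$. Thus $\C[X]$ contains
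polynomials of all large degrees, so $X$ has degree one in $x$. This
gives (ii).

Finally, assume (ii). Then $P\cdot x^{t_i}\C[x]$ is a nonzero
$\C[x]$-submodule of $g^{-1}x^{t_i}\C[x]$, so it equals $f_ix^{t_i}\C[x]$
for some $f_i\in\C(x)^*$. By \eqref{laurent}, $f_j^{-1}P\subset
\C[x^{\pm1}][h]$, whence $f_i/f_j\in\C[x^{\pm1}]$ for all $i,j$. These
ratios are therefore monomials, and $PV_0=fV_d$ for some $f\in\C(x)^*$
and $d\in\Z^n$. In particular $P\subset fP_d$. On the other hand,
\[
P^\vee fP_dV_0=P^\vee PV_0\subset V_0,
\]
so $P^\vee fP_d\subset A$ by Lemma \ref{standard}. Hence
$fP_d\subset PP^\vee fP_d\subset P$, and $P=fP_d$ is standard.
\end{proof}

\section{Ad-nilpotent endomorphisms}\label{nil}

In this section we prove that an ideal $P$ with $\End(P)\cong A(v')$ is
standard. We first set up the leading terms that we need.

For $s\geq 0$ and $0\neq e=\sum_j f_j(x)h^j\in E$, put
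\[
\deg_s e=\max_{f_j\neq0}\,(s\deg f_j+j),
\]
where the degree of a rational function is that of its leading monomial
at infinity. Thus $\deg_0$ is the order. For $s>0$, the symbol
$\sigma_s(e)$ is the sum of the leading monomials of those $f_jh^j$ that
attain the maximum, regarded as an element of the commutative ring
$\C[x^{\pm1},h]$. Give this ring the Poisson bracket with $\{h,x\}=x$.
The rule $h^jx^i=x^i(h+i)^j$ shows that degrees add and symbols multiply
in products, and that
\begin{equation}\label{bracket}
\sigma_s([a,b])=\{\sigma_s(a),\sigma_s(b)\}\quad
\text{whenever the right side is nonzero.}
\end{equation}

Each $\deg_s$ extends to a homomorphism $Q^*\to\mathbb{R}$, which is
necessarily invariant under conjugation. On $x,y,h$ the function $\deg_0$
takes the values $0,n,1$, and $\deg_n$ takes the values $n,0,1$. On $A$,
both are computed as the maximum over the basis monomials $x^ih^j$,
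$y^{i+1}h^j$ that occur. Hence the flip interchanges $\deg_0$ and
$\deg_n$.

Write $x=\xi^n$ and $h=\xi\eta$ in the ring of symbols, so that the
symbol of $y$ is $x^{-1}h^n=\eta^n$. Then the symbols of the elements of
$A$ span the ring
\[
R=\C[\xi^n,\xi\eta,\eta^n]=\C[\xi,\eta]^{\mu_n},
\]
where an $n$th root of unity $\zeta\in\mu_n$ acts by
$(\xi,\eta)\mapsto(\zeta\xi,\zeta^{-1}\eta)$. The bracket extends to
$\C[\xi,\eta]$ by $\{\eta,\xi\}=1/n$. For $0<s<n$, the weights $s/n$ of
$\xi$ and $1-s/n$ of $\eta$ are positive.

The next lemma is essentially the homogeneous case of Rentschler's
theorem \cite{R}, preceded by a special case of a theorem of Vasconcelos
\cite{V}. We include a direct proof.

\begin{lemma}\label{shape}
Let $F\in R$ be homogeneous for positive weights on $\xi,\eta$. Suppose
that for some $m\geq 0$, every element of $x^mR$ is killed by a power of
$\delta=\{F,\cdot\}$. Then $F$ is a scalar multiple of a power of
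$\eta+c\xi^k$ or of $\xi+c\eta^k$, for some $c\in\C$ and $k\geq1$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nonconstant, so $\delta\neq0$. Consider the
homomorphism
$\phi=\exp(\tau\delta):\C[\xi,\eta]\to\C[\xi,\eta][[\tau]]$. For
$r\in R$, the series $\phi(x^m)\phi(r)^k$ is a polynomial in $\tau$ for
all $k\geq0$. By unique factorization in $\C(\xi,\eta)[\tau]$, so is
$\phi(r)$. Put $\nu(r)=\deg_\tau\phi(r)$ for $r\neq0$. This function is
nonnegative and additive on products, and $\nu(\delta r)=\nu(r)-1$ if
$\delta r\neq0$.

Let $z\in\C[\xi,\eta]$ be an eigenvector of $\mu_n$ with $\delta z\neq0$.
Then $\delta z$ is again an eigenvector, so $z^n$ and $(\delta z)^n$ lie
in $R$. The identity $(\delta(z^n))^n=n^n(z^n)^{n-1}(\delta z)^n$ gives
$\nu((\delta z)^n)=\nu(z^n)-n$. This descent cannot continue
indefinitely, so a power of $\delta$ kills $z$. Taking $z=\xi,\eta$, we
see that $\nu$ is defined, with the same properties, on all nonzero
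elements of $\C[\xi,\eta]$.

Since $\nu(F)=0$, every divisor of $F$ lies in $\ker\delta$. By
homogeneity, $F$ is a scalar times a product of factors $\xi$, $\eta$ and
$\xi^p-c\eta^q$, where $c\neq0$ and $p,q\geq1$ are fixed. If two distinct
factors occurred, then $\ker\delta$ would contain positive powers of both
$\xi$ and $\eta$, forcing $\delta=0$. So $F$ is a scalar times a power of
a single factor. If this factor is $\xi^p-c\eta^q$, then computing
$\delta\xi$ and $\delta\eta$ gives
\[
\nu(\xi)-1=(q-1)\nu(\eta),\qquad \nu(\eta)-1=(p-1)\nu(\xi).
\]
For $p,q\geq2$ these imply $\nu(\xi)>\nu(\eta)>\nu(\xi)$. Hence $p=1$ or
$q=1$.
\end{proof}

\begin{prop}\label{straighten}
Let $P$ be an ideal, and let $X\neq0$ be an ad-nilpotent element of
$\End(P)$. We can make $P$ normalized and $X\in\C[x]$ by finitely many
steps of the following kinds:
\begin{enumerate}
\item replacing $(P,X)$ by $(qP,qXq^{-1})$, where $q\in Q^*$;
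\item replacing $(P,X)$ by $(\theta_r(P),\theta_r(X))$;
\item flipping the generators of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize $P$, take $g$ as in Lemma \ref{normal}, and let $m=\deg g$. Fix
$0<s<n$ and put $F=\sigma_s(X)$. For every $k$ we have
$gX^k\in gP\subset A$, so $x^mF^k\in R$. Hence $F$ has no pole along
$\xi=0$, and so $F\in R$. Every monomial in $x^mR$ is the symbol of an
element of $Ag\subset\End(P)$, so by \eqref{bracket} it is killed by a
power of $\{F,\cdot\}$. Thus Lemma \ref{shape} applies to $F$.

The function $s\mapsto\deg_sX$ is a maximum of finitely many affine
functions. Away from its corners, $\sigma_s(X)$ is a monomial, and by the
lemma it is proportional to a power of $\xi^n$ or of $\eta^n$. Therefore
\[
\deg_sX=\max\bigl(is,\ j(n-s)\bigr),\qquad 0\leq s\leq n,
\]
for integers $i,j\geq0$, namely $i=\frac1n\deg_nX$ and
$j=\frac1n\deg_0X$. Step (1) does not change $i$ and $j$, and step (3)
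interchanges them. We argue by induction on $i+j$, and we may assume that
$i\geq j$. If $j=0$, then $X\in P\cap\C(x)=\C[x]$ and we are done.

Let $j>0$, and take $s=nj/(i+j)$, the corner of the graph. Then both
$\xi^{ni}$ and $\eta^{nj}$ occur in $F=\sigma_s(X)$. Since $i\geq j$,
Lemma \ref{shape} gives
\[
F=a(\eta+c\xi^k)^{nj},\qquad a,c\in\C^*,\quad i=kj.
\]
The monomial $\eta^{nj-1}\xi^k$ occurs in $F$ and so is
$\mu_n$-invariant. Hence $k+1=nl$ for an integer $l\geq1$, and
\[
F=ax^{-j}(h+cx^l)^{nj},\qquad s=1/l.
\]
Apply $\theta=\theta_{-cx^l}$. Since $h$ and $x^l$ both have
$\deg_s$ equal to $1$, this automorphism preserves $\deg_s$ and acts on
symbols by the substitution $h\mapsto h-cx^l$. Thus
$\sigma_s(\theta(X))=a\eta^{nj}$, of degree $j(n-s)=is$.

Let $(i',j')$ be the pair attached to $\theta(X)$. Then $j'=j$, as
$\theta$ preserves the order. Also $i's\leq is$, and if $i'=i$, then
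$\xi^{ni}$ would occur in $\sigma_s(\theta(X))$. So $i'<i$, which
completes the induction.
\end{proof}

\begin{cor}\label{rigid}
If $P$ is an ideal and $\End(P)\cong A(v')$ for some $v'$, then $P$ is
standard.
\end{cor}

\begin{proof}
Being standard is unaffected by steps (1) and (2). We check that it is
unaffected by the flip. The element $y_d=x^{-1}v_d(h)$ of
$\End(P_d)=A(v_d)$ has centralizer $\C[y_d]$, and $\deg_ny_d=0$. So once
we flip and renormalize $P_d$, the corresponding conjugate of $y_d$ has
order zero, and condition (iv) of Proposition \ref{criterion} holds. Thus
standard ideals remain standard after a flip. The converse follows,
because flipping twice at most changes the signs of $x$ and $y$, which
does not affect normalization or condition (ii).

Now let $X\in\End(P)$ correspond to the generator $x$ of $A(v')$. It is
ad-nilpotent and has centralizer $\C[X]$. By Proposition
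\ref{straighten}, we may assume that $P$ is normalized and $X\in\C[x]$.
Then condition (iv) holds, so $P$ is standard.
\end{proof}

The same proposition gives the case of the isomorphism theorem
\cite[Theorem 3.28]{BJ} needed for part (b).

\begin{cor}\label{iso}
Let $v'$ be monic of degree $n$. Then $A(v')\cong A$ if and only if
$v'(h+c)$ equals $v(h)$ or $v^*(h)$ for some $c\in\C$.
\end{cor}

\begin{proof}
Shifting $h$ and flipping give the isomorphisms. For the converse we may
assume that $n\geq2$. Let $X,Y,H\in A$ be the images of the generators of
$A(v')$. Apply Proposition \ref{straighten} to $P=A$ and $X$, carrying
$Y$ and $H$ along. The ideal stays free, so at the end it is again $A$,
possibly with $v$ replaced by $v^*$.

Now $x$ centralizes $X\in\C[x]$, so $x\in\C[X]$ and $X=a(x+b)$ with
$a\neq0$. The relation $[H,X]=X$ gives $H=(1+bx^{-1})h+f$ with
$f\in\C(x)$. Since $n\geq2$, the elements of $A$ of order at most one lie
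in $\C[x]+\C[x]h$. So $b=0$ and $f\in\C[x]$. After applying
$\theta_{f(0)-f}$ we have $H=h+c$, and then $Y=a^{-1}x^{-1}v'(h+c)$. Both
$Y\C[h]$ and $y\C[h]$ are the $(-1)$-eigenspace of $\ad h$ on $A$. Hence
$v'(h+c)=v(h)$.
\end{proof}

\section{Proof of the main theorem}

It remains to translate these results into statements about Picard
groups. This is standard Morita theory; compare \cite{S}.

\begin{lemma}\label{cosets}
Let $B$ be a domain Morita equivalent to $A$. Then $B\cong\End(P)$ for
some ideal $P$, and $\Aut(B)$ embeds in $\Pic(B)$. The set
$\Pic(B)/\Aut(B)$ is in bijection with the set of isomorphism classes of
ideals $P'$ with $\End(P')\cong B$.
\end{lemma}

\begin{proof}
Let $P$ be a progenerator with $\End_A(P)\cong B$, and let
$\psi:P\to A$ be a nonzero homomorphism. If $\psi(p)=0$ for some
$p\neq0$, then $p'\mapsto p\psi(p')$ is a nonzero endomorphism with
square zero, which is impossible. So every such $P$ is isomorphic to an
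ideal. For normalized $P$, the units of $\End(P)$ are units of $E$ lying
in $P$ together with their inverses, so they are scalars. Thus $B$ has no
nontrivial inner automorphisms, and $\Aut(B)\to\Pic(B)$ is injective.

If $M$ is an invertible $B$-bimodule, then $P'=M\otimes_BP$ is a
progenerator with endomorphism ring $B$. Every such $P'$ arises in this
way, from $M=\Hom_A(P,P')$. Two bimodules give isomorphic $P'$ exactly
when they are isomorphic as right $B$-modules. This means that their left
actions differ by an automorphism of $B$, that is, they lie in the same
coset of $\Aut(B)$. (Inversion matches left and right cosets, so the side
is immaterial.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Write $B\cong\End(P)$ with $P$ normalized. If $P$ is standard, then
$B\cong A(v_d)$ for some $d$ by Lemma \ref{standard}. Otherwise, the
ideals $\theta_{cx}(P)$, $c\in\C$, are pairwise nonisomorphic by
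Proposition \ref{criterion}. All of them have endomorphism ring
isomorphic to $B$, so $\Pic(B)/\Aut(B)$ is uncountable by Lemma
\ref{cosets}. By Corollary \ref{rigid}, $B$ is not isomorphic to any
$A(v')$. (Allowing constant $v'$ changes nothing, since then $A(v')$ has
zero divisors or nonscalar units.)

(b) By Lemma \ref{cosets}, Corollary \ref{rigid} and Lemma
\ref{standard}, the index of $\Aut(A)$ in $\Pic(A)$ is the number of
$d\in\Z^n$ with $A(v_d)\cong A$, counted modulo $\Z(1,\dots,1)$. Sending
$d$ to the set $T_d$ of roots of $v_d$ identifies $\Z^n$ with the set of
systems of representatives of $T+\Z$ modulo $\Z$. By Corollary \ref{iso},
$A(v_d)\cong A$ exactly when $T_d=\gamma(T)$ for a map
$\gamma(z)=\pm z+c$. The set $\gamma(T)$ is such a system of
representatives exactly when $\gamma\in\Gamma(T+\Z)$. So we are counting
the double cosets $\Z\backslash\Gamma(T+\Z)/\Gamma(T)$. Since $\Z$ is a
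normal subgroup, this gives the stated formula.

The translations form a subgroup of index at most two in
$\Gamma(T+\Z)/\Z$, and they act freely on the $n$ classes of $T$ modulo
$\Z$. Hence the index divides $2n$.

Finally, assume the last condition in (b). An element of $\Gamma(T+\Z)$
induces a permutation $\pi$ of the $n$ classes. For a noninteger
translation, $\pi$ has no fixed points, so $n\geq2$ and
$t_{\pi(1)}+t_2-t_{\pi(2)}-t_1\in\Z$, contrary to the assumption. For a
reflection, $\pi$ is an involution and $t_i+t_{\pi(i)}$ is independent of
$i$ modulo $\Z$. If $n\geq3$, then $\pi$ has at least two orbits, again
contrary to the assumption. If $n\leq2$, the reflection
$z\mapsto t_1+t_n-z$ lies in $\Gamma(T)$. In either case
$\Gamma(T+\Z)=\Z\,\Gamma(T)$.
\end{proof}

\begin{concludingremark}
The argument never needs to know the orbits of $\Aut(A)$ on nonstandard
ideals, only that one subgroup $\{\theta_{cx}\}$ acts freely on their
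isomorphism classes. This is why the quiver varieties can be avoided. For
the same reason it does not decide which of the domains in the first
alternative of Theorem \ref{main}(a) are isomorphic to one another; that
finer classification is obtained in \cite{CEEF2}. The argument also
depends on the ad-nilpotent generator $x$, and so does not address
deformations of Kleinian singularities of types $D$ and $E$.
\end{concludingremark}

\end{document}
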